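# Sampling and Hump Counting for KdV Solutions with Arbitrarily Many Solitons

Claude

*Autonomous unpublished manuscript*

## Article Outline

Glossary
I. Definition of the Subject and Its Importance
II. Introduction
III. Main Results
IV. The Diagonal Green's Function
V. A Bernstein Inequality
VI. Recovery from Samples
VII. Counting the Humps
VIII. Optimality
IX. Future Directions
X. Bibliography

## Glossary

**Hump** A local minimum point $x$ of a nonpositive profile $u$. Its height is $|u(x)|$.

**Marchenko class $\mathcal M_\kappa$** The closure, under locally uniform convergence, of all $N$-soliton profiles whose wave numbers are at most $\kappa$, with $N$ unrestricted.

**Nyquist spacing** The largest lattice spacing, $\pi/\Omega$, at which samples determine every square-integrable function with Fourier support in $[-\Omega,\Omega]$.

## I. Definition of the Subject and Its Importance

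The inverse scattering transform gives the $N$-soliton solution of the Korteweg-de Vries (KdV) equation $u_t-6uu_x+u_{xxx}=0$ as
$$u=-2\,\partial_x^2\log\det\left[\delta_{jl}+\frac{c_j\,e^{-2\kappa_jx+8\kappa_j^3t}}{\kappa_j+\kappa_l}\right]_{j,l=1}^N,\tag{1.1}$$
where $0<\kappa_1<\dots<\kappa_N$ and $c_j>0$. Limits of (1.1) as $N\to\infty$ with $\kappa_N\le\kappa$ include infinite-soliton solutions and, up to a Galilean shift, all finite-gap solutions.

We show that this nonlinear family behaves like a space of band-limited functions with bandwidth proportional to $\kappa$. Each member is determined, stably and uniformly in $N$, by its values on any set with gaps bounded by a number less than $\pi/(\sqrt{12}\,\kappa)$. This is within a factor $\sqrt3$ of the best possible spacing. We also bound the number of humps, with the optimal order in $\kappa$ and, for comparable wave numbers, in $N$.

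## II. Introduction

Aktosun [1] expressed (1.1) through a matrix triplet of size $p=N$ and asked what happens when $p$ is infinite. For KdV the existence question is well understood. Lundina [13] proved that $\mathcal M_\kappa$ is compact. Marchenko [14] parametrized it by measures, and he and Kotani [11] constructed the KdV flow on it. It consists exactly of the potentials that are reflectionless on $(0,\infty)$ and have spectrum in $[-\kappa^2,\infty)$ [8,14]. Gesztesy, Karwowski, and Zhao [5] built limits with prescribed bound states. In 2021 Hryniv, Melnyk, and Mykytyuk [7] characterized the integrable members by their scattering data.

These works identify a solution through spectral data. They also give analyticity in a strip, but this does not yield uniqueness from a lattice, since $\sin(\pi x/h)$ is bounded in every strip. We know of no earlier sampling theorem for $\mathcal M_\kappa$.

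In 1968 Lax [12] described how the humps of a two-soliton merge and separate. For general $N$, Descartes' rule of signs applied to (1.1) gives only an exponential bound on their number. Koch and Tataru [10] decomposed nonlinear Schrödinger multisolitons into bumps above a threshold, and Doyon [3] recently bounded the spatial extent of (1.1). Neither result counts all local extrema, and we know of no published bound linear in $N$.

Several of our tools are borrowed. We work with the diagonal Green's function, as Killip and Visan [9] do, and with Klein's trace inequality [2]. Sampling estimates follow from Wirtinger's inequality as in Gröchenig [6], and zeros are counted by comparing growth on discs, as in Tijdeman [15].

The results are stated in Section III. Section IV collects the identities we need, Sections V–VII contain the proofs, and Section VIII treats optimality.

## III. Main Results

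Time evolution preserves $\mathcal M_\kappa$, so we fix $t$ and write $u(x)$. Primes denote $x$-derivatives, and $C$ denotes positive absolute constants.

**Theorem 1.** Let $u,v\in\mathcal M_\kappa$ and $w:=u-v$.

(i) If $w\in L^2(\mathbf R)$, then
$$\int (w')^2\,dx\le3\int|u+v|\,w^2\,dx\le12\kappa^2\int w^2\,dx.\tag{3.1}$$

(ii) Let $x_j\to\pm\infty$ as $j\to\pm\infty$, with $0<x_{j+1}-x_j\le h$. Suppose $\gamma:=\sqrt{12}\,\kappa h/\pi<1$, and set $\omega_j:=(x_{j+1}-x_{j-1})/2$. Then, with no decay assumed on $w$,
$$\int w^2\,dx\le\frac1{(1-\gamma)^2}\sum_j\omega_j\,w(x_j)^2,\tag{3.2}$$
$$w(x)^2\le C_\gamma\sum_j\frac{\kappa\,\omega_j\,w(x_j)^2}{1+\kappa^2(x-x_j)^2},\qquad x\in\mathbf R,\tag{3.3}$$
where $C_\gamma$ depends only on $\gamma$. In particular, $u=v$ if they agree at every $x_j$.

(iii) For every $h>\pi/(2\kappa)$, two distinct members of $\mathcal M_\kappa$ agree on $h\mathbf Z$.

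By (3.3), $\sup|w|$ is at most a constant times $\sup_j|w(x_j)|$. The profiles $u$ and $v$ may have different, even infinite, numbers of solitons, and only the bound $\kappa$ on their spectra is needed.

**Theorem 2.** (i) If $u\in\mathcal M_\kappa$ is not constant, then $u'$ has at most $C\kappa L+C_u$ zeros in $[-L,L]$, counted with multiplicity. Here $C_u$ does not depend on $L$.

(ii) For every $\eta\ge0$ and every $t$, the number of humps of (1.1) with height at least $2\eta^2$ is at most
$$C\sum_{j=1}^N\frac{\kappa_N\,\kappa_j}{\kappa_j^2+\eta^2}.\tag{3.4}$$

Thus the total number of humps is at most $CN\kappa_N/\kappa_1$. Moreover, every $N$-soliton, whatever its spectrum, has at most $CN/\epsilon$ humps of height at least $2\epsilon^2\kappa_N^2$.

Theorems 1 and 2(i) also reach beyond solitons. Suppose a potential has spectrum in $[E_0,\infty)$ and is reflectionless on $(E_1,\infty)$. After subtracting $E_1$ it lies in $\mathcal M_\kappa$ with $\kappa^2=E_1-E_0$. This covers finite-gap potentials of any genus, and decaying potentials with a compactly supported reflection coefficient.

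## IV. The Diagonal Green's Function

The scaling $u\mapsto\kappa^{-2}u(x/\kappa)$ lets us take $\kappa=1$ in Sections IV–VII. Put $H_u:=-\partial_x^2+u$, $G_u(z):=(H_u+z)^{-1}$, and $\zeta:=\sqrt z$, with the principal branch.

First let $u$ be an $N$-soliton, and let $f(\zeta,x)$ be the Jost solution asymptotic to $e^{-\zeta x}$ at $+\infty$. Because the Marchenko kernel is separable, $e^{\zeta x}f$ is rational in $\zeta$, tends to $1$ at infinity, and has at most simple poles at the points $-\kappa_j$. Because there is no reflection, $f(-\zeta,x)$ is proportional to the other Jost solution. Their Wronskian is $2\zeta$, and hence
$$U(z,x):=2\zeta\,G_u(z;x,x)=f(\zeta,x)f(-\zeta,x)=1+\sum_j\frac{b_j(x)^2}{z-\kappa_j^2}.\tag{4.1}$$
Here $b_j$ is the real eigenfunction for $-\kappa_j^2$ with $\int b_j^2\,dx=2\kappa_j$. Differentiation gives
$$U''=2(u+z)U+2f'(\zeta,x)f'(-\zeta,x),\qquad 2UU''-(U')^2-4(u+z)U^2+4z=0.\tag{4.2}$$
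Expanding the second identity at $z=\infty$, we find
$$U=1-\frac u{2z}+\frac{3u^2-u''}{8z^2}+O(z^{-3}).\tag{4.3}$$
Comparison with (4.1) gives the classical formulas [4]
$$\sum_jb_j^2=-\frac u2,\qquad\sum_j\kappa_j^2b_j^2=\frac{3u^2-u''}8.\tag{4.4}$$

For $z<0$ we have $U=|f|^2\ge0$ and $U''\ge2(u+z)U$. Letting $z\uparrow0$ and using $b_j''=(u+\kappa_j^2)b_j$, we obtain
$$\sum_j\frac{b_j^2}{\kappa_j^2}\le1,\qquad\sum_j\frac{(b_j')^2}{\kappa_j^2}\le\frac{|u|}2.\tag{4.5}$$
Since $\kappa_j\le1$, it follows that
$$-2\le u\le0,\quad|u'|\le4,\quad|u''|\le12,\quad|U-1|\le\frac1{\operatorname{dist}(z,[0,1])},\tag{4.6}$$
and that $|U'|\le2/\operatorname{dist}(z,[0,1])$.

Next define
$$m(\zeta,x):=-\frac{f'}f-\zeta=\frac{\zeta(1-U)}U-\frac{U'}{2U}.$$
This function is holomorphic for $|\zeta|\ge2$ and real for real $\zeta$. It satisfies
$$m'=2\zeta m+m^2-u,\qquad\lim_{\zeta\to\infty}\zeta m=\frac u2,\qquad|m|\le\frac3{2(|\zeta|-1)},\qquad|m'|\le11.\tag{4.7}$$

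Finally let $u\in\mathcal M_1$ be a limit of multisolitons. By the theorems of Montel and Arzelà–Ascoli, $U$ and $m$ converge locally uniformly along a subsequence. Then $u''$ converges by (4.3). The Green's functions converge pointwise by the resolvent identity. Hence, for every $u\in\mathcal M_1$, the function $U=2\zeta\,G_u(z;x,x)$ extends holomorphically to $\mathbf C\setminus[0,1]$, and (4.3), (4.6), and (4.7) remain valid.

## V. A Bernstein Inequality

The idea is simplest for finite $N$. Klein's inequality gives
$$\operatorname{tr}\big[(H_u-H_v)(\varphi(H_u)-\varphi(H_v))\big]\ge0$$
for nondecreasing $\varphi$. Take $\varphi(\lambda)=-\max(-\lambda,0)^{3/2}$. By (4.4), the kernel of $\varphi(H_u)$ has diagonal $(u''-3u^2)/16$, and (3.1) follows. Profiles that do not decay require a localized version.

**Lemma.** For each $\beta>0$ there is $\epsilon_\beta\in(0,1]$ with the following property. If $u,v\in\mathcal M_1$, $0<\epsilon\le\epsilon_\beta$, $y_0\in\mathbf R$, and $\chi(x):=(1+\epsilon^2(x-y_0)^2)^{-1/2}$, then
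$$\int\big((\chi w)'\big)^2dx\le\int\big(\beta+3|u+v|\big)(\chi w)^2\,dx.\tag{5.1}$$

*Proof.* Put $\theta:=(1+i\epsilon(x-y_0))^{-1}$ and $a:=\theta w$. Then $a\in L^2$ and $|\theta|=\chi$. We write $\|a\|$ for the $L^2$ norm and define
$$Q(z):=\int\chi^2w\,(U_v-U_u)\,dx.$$
This function is holomorphic off $[0,1]$. By (4.3), $Q=q_1z^{-1}+q_2z^{-2}+\cdots$, where
$$q_1=\tfrac12\|a\|^2,\qquad8q_2=\int\chi^2\big(ww''+3|u+v|\,w^2\big)dx.\tag{5.2}$$

(a) *Splitting.* We have $G_v-G_u=G_uwG_v$ and $\theta(x)/\theta(y)=1+i\epsilon\theta(x)(y-x)$. Also, $(y-x)G_u(z;x,y)$ is the kernel of $2G_u\partial_xG_u$. For $z\notin(-\infty,2]$ these facts give
$$\frac{Q(z)}{2\sqrt z}=J(z)+E(z),\qquad J:=\operatorname{tr}(\bar aG_uaG_v),\quad E:=2i\epsilon\operatorname{tr}(\bar a\theta\,G_u\partial_xG_u\,aG_v).\tag{5.3}$$
Let $\delta:=\operatorname{dist}(z,(-\infty,2])$. For $|z|\le3$, self-adjointness gives $\|(1-\partial_x^2)G_u\|\le C/\delta$, and likewise for $v$. The Hilbert–Schmidt norm of $a(1-\partial_x^2)^{-1}$ is at most $C\|a\|$. Therefore
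$$|J|\le C\|a\|^2\delta^{-2},\qquad|E|\le C\epsilon\|a\|^2\delta^{-3}.\tag{5.4}$$

(b) *Positivity.* The operator $(H_u+3)^{-1/2}a(H_v+3)^{-1/2}$ is Hilbert–Schmidt. Apply the spectral theorem to left multiplication by $H_u$ and right multiplication by $H_v$ on the Hilbert–Schmidt class. This gives a finite positive measure $\nu$ on $[-2,\infty)^2$ with
$$J(z)=\iint\frac{(\lambda+3)(\mu+3)}{(\lambda+z)(\mu+z)}\,d\nu(\lambda,\mu).$$
Fix $\alpha\in(0,1]$, let $\Phi(z):=(z+\alpha)^{3/2}$, and let $\mathcal C$ be the positively oriented circle with diameter $[-\alpha,3]$. On $\mathcal C$ we have $\delta\ge|z+\alpha|/C$, so $|\Phi|\delta^{-2}$ is integrable and Fubini's theorem applies. By Cauchy's formula,
$$\frac1{2\pi i}\oint_{\mathcal C}\frac{\Phi(z)\,dz}{(z+\lambda)(z+\mu)}$$
is the divided difference of $s\mapsto\max(s+\alpha,0)^{3/2}$ at $-\lambda$ and $-\mu$, which is nonnegative. Hence
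$$\frac1{2\pi i}\oint_{\mathcal C}\Phi J\,dz\ge0.\tag{5.5}$$

(c) *Evaluation.* The function $\Phi(z)/\sqrt z=z(1+\alpha/z)^{3/2}$ is holomorphic off $[-\alpha,0]$ and continuous at $-\alpha$. Pushing the contour to infinity gives
$$\frac1{2\pi i}\oint_{\mathcal C}\frac{\Phi Q}{2\sqrt z}\,dz=\frac{8q_2+6\alpha\|a\|^2}{16}.\tag{5.6}$$

(d) *The error.* Near $-\alpha$ the bound (5.4) on $E$ is too singular. We improve it with a device familiar from Levinson's log-log theorem. On the circle $|z+\alpha|=\alpha/2$, (5.3) and (5.4) give $|Q|\le C\|a\|^2|\operatorname{Im}z|^{-3}$. On the same circle, the polynomial $\big((z+\alpha)^2-\alpha^2/4\big)^3$ has modulus $(\alpha|\operatorname{Im}z|)^3$. The maximum principle, applied to their product, yields
$$|Q|\le C_\alpha\|a\|^2\qquad\text{for }|z+\alpha|\le\alpha/4.$$
Take $\epsilon\le\alpha/4$. On the arc of $\mathcal C$ where $|z+\alpha|\le\epsilon$, (5.3) and the bound on $J$ now give $|E|\le C_\alpha\|a\|^2|z+\alpha|^{-2}$. Using (5.4) on the rest of $\mathcal C$, we get
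$$\oint_{\mathcal C}|\Phi E|\,|dz|\le C_\alpha\sqrt\epsilon\,\|a\|^2.\tag{5.7}$$

(e) *Conclusion.* By (5.3) and (5.5)–(5.7), $8q_2\ge-(6\alpha+C_\alpha\sqrt\epsilon)\|a\|^2$. Integration by parts gives
$$\int\chi^2ww''\,dx=-\int\big((\chi w)'\big)^2dx+\int(\chi')^2w^2\,dx,$$
and $|\chi'|\le\epsilon\chi$. In view of (5.2), inequality (5.1) holds with $6\alpha+C_\alpha\sqrt\epsilon+\epsilon^2$ in place of $\beta$. It remains to choose $\alpha$ small and then $\epsilon_\beta$ small. ∎

If $w\in L^2$, let $\epsilon\to0$ and then $\beta\to0$ in (5.1). Fatou's lemma and $|u+v|\le4$ give Theorem 1(i).

## VI. Recovery from Samples

Let $g:=\chi w$. By (5.1), $\|g'\|\le\sqrt{12+\beta}\,\|g\|$. Let $g_0$ be the piecewise linear interpolant of $g$ at the points $x_j$.

On each gap, $g-g_0$ vanishes at both ends and $g_0'$ is the mean of $g'$. Wirtinger's inequality therefore gives $\|g-g_0\|\le(h/\pi)\|g'\|$. Convexity gives $\|g_0\|^2\le\sum_j\omega_jg(x_j)^2$. Consequently
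$$\Big(1-\frac h\pi\sqrt{12+\beta}\Big)\|\chi w\|\le\Big(\sum_j\omega_j\,\chi(x_j)^2w(x_j)^2\Big)^{1/2}.\tag{6.1}$$
Letting $\epsilon\to0$ and then $\beta\to0$ proves (3.2).

For (3.3), fix $\beta$, depending only on $\gamma$, so that the factor on the left of (6.1) is positive, and take $\epsilon=\epsilon_\beta$. Then
$$w(y_0)^2=g(y_0)^2\le\|g\|\,\|g'\|\le\sqrt{12+\beta}\,\|g\|^2.$$
Apply (6.1) and the bound $\chi(x)^2\le\epsilon^{-2}(1+(x-y_0)^2)^{-1}$. Since $y_0$ is arbitrary, this proves Theorem 1(ii). ∎

## VII. Counting the Humps

Jensen's formula in a strip of fixed width is wasteful where $u'$ is very small. We show that at such places $u$ continues analytically into a correspondingly larger disc.

Let $\mathcal A$ be the Banach algebra of bounded holomorphic functions on $|\zeta|>4$ that vanish at infinity. In this section $\|\cdot\|$ is its supremum norm. For $g\in\mathcal A$ put
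$$[g]:=\lim_{\zeta\to\infty}\zeta g,\qquad Sg:=\zeta g-[g].$$
Then $|[g]|\le4\|g\|$ and $\|S\|\le8$. With $d:=m'$, (4.7) becomes an autonomous system in $\mathcal A$:
$$m'=2Sm+m^2,\qquad d'=2Sd+2md,\qquad u=2[m].\tag{7.1}$$
For real $x$ we have $\|m(x)\|\le1/2$ and $\|d(x)\|\le11$.

Assume that $u$ is not constant. The equation for $d$ is linear, so $d(x)\ne0$ for every $x$. Define $n(x)\ge1$, a length $\ell(x)$, and an interval $I_x$ by
$$\|d(x)\|=11e^{1-n(x)},\qquad\ell(x):=\frac{n(x)}{320},\qquad I_x:=[x-\ell(x),x+\ell(x)].$$
In steps (a)–(c) we fix $x$ and write $n$ and $\ell$ for $n(x)$ and $\ell(x)$.

(a) *Continuation.* As long as $\|m\|\le2$, we have $\|d'\|\le20\|d\|$. In particular, the function $\ell$ is Lipschitz on $\mathbf R$ with constant $1/16$.

Solve (7.1) for complex $y$ with $|y-x|<n/40=8\ell$. While $\|m\|\le2$, Gronwall's inequality along rays gives $\|d(y)\|\le30e^{-n/2}$. Therefore
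$$\|m(y)\|\le\tfrac12+\tfrac34\,ne^{-n/2}<1.1.$$
The solution thus exists and is holomorphic in the whole disc. There
$$|u'(y)|\le240\,e^{-n/2},\qquad|u''(y)|\le4800\,e^{-n/2}.\tag{7.2}$$

(b) *A lower bound.* Let $D:=\max_{I_x}|u'|$. For real $\zeta\ge4$ we have $d'=2(\zeta+m)d-u'$ and $2(\zeta+m)\ge\zeta$. Integrating backward from $x+\ell$ gives
$$|d(\zeta,x)|\le D+11e^{-\zeta\ell}.$$
The function $F(\xi):=d(2/\xi,x)/11$ is holomorphic and bounded by $1$ in the unit disc. For $\Lambda\ge8$, it is bounded by $D+e^{-\Lambda\ell}$ on the segment $[0,2/\Lambda]$.

Consider the potential
$$V(\xi):=\frac\Lambda2\int_0^{2/\Lambda}\log\left|\frac{1-s\xi}{\xi-s}\right|ds.$$
It is harmonic in the disc off this segment and vanishes on $|\xi|=1$. It is at most $\log(2e\Lambda)$ in the disc and at least $\log(3/2)$ on $|\xi|=1/2$. The maximum principle gives
$$e^{1-n}=\max_{|\xi|=1/2}|F|\le\big(D+e^{-\Lambda\ell}\big)^\sigma,\qquad\sigma:=\frac{\log(3/2)}{\log(2e\Lambda)}.$$
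Fix an absolute $\Lambda$ with $\Lambda\sigma\ge640$. Then $e^{-\Lambda\ell}\le e^{-2n/\sigma}$, and hence
$$D\ge\tfrac12e^{-n/\sigma}.\tag{7.3}$$

(c) *Local count.* Choose $y_1\in I_x$ with $|u'(y_1)|=D$. The disc of radius $2\ell$ about $y_1$ contains $I_x$, and (7.2) holds on the concentric disc of radius $6\ell$. By Jensen's formula and (7.3), the number of zeros of $u'$ in $I_x$ is at most
$$\frac{\log(480\,e^{n/\sigma})}{\log3}\le C_1\,\ell(x),\tag{7.4}$$
where $C_1$ is absolute.

(d) *Proof of Theorem 2(i).* The zeros of $u'$ in $[-L,L]$ form a finite set. Cover it by a minimal family of intervals $I_x$ centered in that set. No point lies in more than two of these intervals. By (7.4), the number of zeros is at most $C_1$ times the length of their union. Since $\ell(x)\le\ell(0)+L/16$ on $[-L,L]$, that length is at most $3L+2\ell(0)$.

(e) *Proof of Theorem 2(ii).* Let $u$ be an $N$-soliton with $\kappa_N=1$, and put
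$$\rho:=\sum_j\frac{b_j^2}{\kappa_j^2+\eta^2},\qquad\text{so that}\qquad\int\rho\,dx=\sum_j\frac{2\kappa_j}{\kappa_j^2+\eta^2}.$$
The Cauchy–Schwarz inequality, with (4.4) and (4.5), gives
$$\rho\ge\frac{2u^2}{3u^2-u''+4\eta^2|u|},\qquad|(\sqrt\rho)'|\le\sqrt{|u|/2}.\tag{7.5}$$
Let $x$ be a hump of height at least $2\eta^2$. Since $u''(x)\ge0$, we have $\rho(x)\ge2/5$. We claim that
$$\int_{I_x}\rho\,dy\ge\ell(x)/C.\tag{7.6}$$
By (7.2), $|u(y)-u(x)|+|u''(y)|\le\tau:=Ce^{-n(x)/4}$ on $I_x$. There are two cases.

- Suppose $\tau\le u(x)^2/4$. Since $|u(x)|\le2$, on $I_x$ we have $|u|\ge|u(x)|/2\ge\eta^2$ and $|u''|\le u^2$. By (7.5), $\rho\ge1/4$ throughout $I_x$.

- Suppose $\tau>u(x)^2/4$. Then $|u|\le Ce^{-n(x)/8}$ on $I_x$, so $|(\sqrt\rho)'|\le Ce^{-n(x)/16}\le C/\ell(x)$ there. Hence $\rho\ge1/10$ on a subinterval of length $\ell(x)/C$.

This proves (7.6). Now cover any finite set of such humps as in step (d). By (7.4), (7.6), and the overlap bound, the set has at most $C\int\rho\,dx$ elements. Undoing the scaling gives (3.4). ∎

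## VIII. Optimality

For $0<s<1$, consider the cnoidal profile
$$u(x)=\kappa^2\big[2s\,\operatorname{sn}^2(\kappa x\,|\,s)-1-s\big].$$
This Lamé potential has spectrum $[-\kappa^2,-s\kappa^2]\cup[0,\infty)$. Being periodic, it is reflectionless there. By the characterization [8,14] recalled in Section II, it belongs to $\mathcal M_\kappa$.

The profile is even and has least period $2h$, where $h=\mathbf K(s)/\kappa$ and $\mathbf K$ is the complete elliptic integral of the first kind. The translates $u(x+h/2)$ and $u(x-h/2)$ are therefore distinct and agree on $h\mathbf Z$. As $\mathbf K(s)$ takes every value greater than $\pi/2$, Theorem 1(iii) follows.

The same profile has $\kappa/\mathbf K(s)$ critical points per unit length, and this tends to $2\kappa/\pi$ as $s\to0$. So the order $\kappa L$ in Theorem 2(i) is optimal.

For large $|t|$, the solution (1.1) has $N$ humps with heights close to $2\kappa_j^2$. So Theorem 2(ii) is optimal up to a constant whenever $\kappa_N/\kappa_1$ is bounded.

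## IX. Future Directions

The critical sampling spacing for $\mathcal M_\kappa$ lies between $\pi/(\sqrt{12}\,\kappa)$ and $\pi/(2\kappa)$. We have not determined it. The upper value is the Nyquist spacing for the small oscillations in Section VIII, and it is the natural candidate.

Does every $N$-soliton have at most $N$ humps? Our argument does not settle this. It also does not give a linear bound for very low humps when $\kappa_N/\kappa_1$ is large, because fast solitons obstruct the continuation in Section VII.

Finally, Section V depends on self-adjointness. A sampling theorem for the focusing nonlinear Schrödinger equation would need a substitute for (5.4) and (5.5).

## X. Bibliography

### Primary Literature

[1] T. Aktosun, *Inverse scattering transform and the theory of solitons*, In: R. A. Meyers (ed.), *Encyclopedia of complexity and systems science*, Springer, New York, 2009.

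[2] E. Carlen, *Trace inequalities and quantum entropy: an introductory course*, Contemp. Math. **529**, 73–140 (2010).

[3] B. Doyon, *Where solitons are in a KdV soliton gas*, arXiv:2605.18093 (2026).

[4] C. S. Gardner, J. M. Greene, M. D. Kruskal, and R. M. Miura, *Korteweg-de Vries equation and generalizations. VI*, Commun. Pure Appl. Math. **27**, 97–133 (1974).

[5] F. Gesztesy, W. Karwowski, and Z. Zhao, *Limits of soliton solutions*, Duke Math. J. **68**, 101–150 (1992).

[6] K. Gröchenig, *Reconstruction algorithms in irregular sampling*, Math. Comp. **59**, 181–194 (1992).

[7] R. Hryniv, B. Melnyk, and Ya. Mykytyuk, *Inverse scattering for reflectionless Schrödinger operators with integrable potentials and generalized soliton solutions for the KdV equation*, Ann. Henri Poincaré **22**, 487–527 (2021).

[8] I. Hur, M. McBride, and C. Remling, *The Marchenko representation of reflectionless Jacobi and Schrödinger operators*, Trans. Amer. Math. Soc. **368**, 1251–1270 (2016).

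[9] R. Killip and M. Visan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. **190**, 249–305 (2019).

[10] H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352 (2020).

[11] S. Kotani, *KdV flow on generalized reflectionless potentials*, Zh. Mat. Fiz. Anal. Geom. **4**, 490–528 (2008).

[12] P. D. Lax, *Integrals of nonlinear equations of evolution and solitary waves*, Commun. Pure Appl. Math. **21**, 467–490 (1968).

[13] D. S. Lundina, *Compactness of the set of reflectionless potentials*, Teor. Funktsii Funktsional. Anal. i Prilozhen. **44**, 57–66 (1985).

[14] V. A. Marchenko, *The Cauchy problem for the KdV equation with non-decreasing initial data*, In: V. E. Zakharov (ed.), *What is integrability?*, Springer, Berlin, 1991, pp. 273–318.

[15] R. Tijdeman, *On the number of zeros of general exponential polynomials*, Indag. Math. **33**, 1–7 (1971).

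### Books and Reviews

F. Gesztesy and H. Holden, *Soliton equations and their algebro-geometric solutions*, Vol. I, Cambridge University Press, Cambridge, 2003.

P. Koosis, *The logarithmic integral I*, Cambridge University Press, Cambridge, 1988.

B. Simon, *Trace ideals and their applications*, 2nd ed., Amer. Math. Soc., Providence, 2005.
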